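\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremknown}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CPbar}{\overline{\mathbb{CP}^2}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}

\begin{document}

\title[Rational homology balls, antiflips, and quivers]{Symplectic embeddings of rational homology balls, antiflips, and quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the plumbing along a linear chain of $r$ spheres of self-intersection at most $-2$. Park, Shin and Urz\'ua proved that the plainly simple embeddings of a rational homology ball $B_{p,q}$ in $V$ come from antiflips. We determine exactly which embeddings do. A disjoint union of such balls, in $V$ or in any Milnor fiber of a cyclic quotient surface singularity, comes from antiflips if and only if it is symplectic for some symplectic form filling the link. In $V$ all these embeddings are simple. We also give the complete list of the balls that occur: they are read off from the exceptional sequences of an explicit acyclic quiver. For example, $V$ contains at most $r+1$ disjoint symplectic balls, and outside a short list of chains this bound is attained in infinitely many ways. Finally we show that simplicity alone is not enough. Every $V$, including the disk cotangent bundle of $S^2$, contains infinitely many simply embedded $B_{p,q}$'s which do not come from antiflips.
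\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For coprime integers $0<q<p$, the Wahl singularity $\frac{1}{p^2}(1,pq-1)$ has a $\mathbb{Q}$-Gorenstein smoothing whose Milnor fiber is a rational homology ball $B_{p,q}$. The exceptional curves of its minimal resolution form a \emph{Wahl chain}, whose regular neighborhood $C_{p,q}$ has the same boundary as $B_{p,q}$. Replacing an embedded $B_{p,q}$ by $C_{p,q}$ is called rational blow-up, and the inverse operation is rational blow-down. Following Khodorovskiy~\cite{Kh14}, an embedding in a $4$-manifold $M$ is \emph{simple} if the rational blow-up is diffeomorphic to $M\sharp k\CPbar$ for some $k$.

Throughout, $(P\in Y)$ is a cyclic quotient surface singularity of type $\frac1m(1,b)$, and
\[
\frac mb=[b_1,\dots,b_r]=:\Gamma,\qquad b_i\ge2,
\]
is the Hirzebruch--Jung continued fraction. We write $V$ for a regular neighborhood of the exceptional chain in the minimal resolution, and $V_{-n}$ when $\Gamma=[n]$. Simple embeddings in $V$ were constructed by Khodorovskiy~\cite{Kh14}, Park--Park--Shin~\cite{PPS} and Owens~\cite{Ow}. Park--Shin--Urz\'ua~\cite{PSU} call a simple embedding \emph{plainly simple} if the spheres of the Wahl chain are proper transforms of spheres of $\Gamma$ and of exceptional spheres of the blow-ups. They explain these embeddings through the semi-stable minimal model program (MMP).

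\begin{theoremknown}[{Park--Shin--Urz\'ua~\cite[Theorem~1.1 and its corollary]{PSU}}]
A plainly simple embedding $B_{p,q}\hookrightarrow V$ is produced by finitely many antiflips, starting from a smooth family with central fiber the minimal resolution. No such embedding exists if $\Gamma=[2,\dots,2]$.
\end{theoremknown}

\begin{theoremknown}[{Park--Shin--Urz\'ua~\cite[Theorem~1.2]{PSU}}]
If $b_r\ge3$ and $\Gamma\ne[2,\dots,2,3]$, then $V$ contains infinitely many pairs of disjoint, simply embedded $B_{p,q}$'s.
\end{theoremknown}

This leaves three questions. Which embeddings come from antiflips? Which pairs $(p,q)$ occur? Can the word ``plainly'' be dropped?

Later work gives more constructions. Evans--Urz\'ua~\cite{EU} realized Mori sequences by symplectic embeddings. Tevelev--Urz\'ua~\cite{TU} showed that antiflips generate a braid group action on chains of Wahl singularities over $Y$, and they attached an acyclic quiver to each smoothing component of $P$. Classification results are known for particular targets. On the symplectic side there are Evans--Smith~\cite{ES} for $\mathbb{CP}^2$, and Adaloglou--Bargall\'o i G\'omez--Hauber~\cite{ABH} for the Milnor fibers with $b_2=0$:

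\begin{theoremknown}[{Adaloglou--Bargall\'o i G\'omez--Hauber~\cite[Application~3]{ABH}}]
Every Lagrangian pinwheel in $B_{p,q}$ has type $(p,q)$.
\end{theoremknown}

On the algebraic side, Urz\'ua--Z\'u\~niga~\cite{UZ} classified the Wahl singularities in degenerations of del Pezzo surfaces, and Z\'u\~niga~\cite{Zu} proved that orbifold degenerations of Hirzebruch surfaces are partial smoothings of toric surfaces.

In this paper we answer the three questions, the first two for all Milnor fibers of $P$. A \emph{filling} is a strong symplectic filling of the link of $P$ with its standard contact structure. An embedded $B_{p,q}$ in a symplectic manifold is \emph{symplectic} if the restricted form makes it a strong filling of the link of its Wahl singularity. The standard neighborhood of a Lagrangian pinwheel is an example.

\begin{theorem}[Theorem~\ref{thm:main} for details]\label{intro:main}
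Let $M$ be a Milnor fiber of $P$, and let $\B\subset M$ be a smoothly embedded disjoint union of $B_{p,q}$'s. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\B$ is symplectic for some symplectic form which makes $M$ a filling.
\item Up to diffeomorphism, $M$ is the $\mathbb{Q}$-Gorenstein smoothing of a toric partial resolution of $Y$ with only Wahl singularities, and $\B$ consists of the Milnor fibers of some of these singularities.
\item $\B$ comes from antiflips (Definition~\ref{def:antiflips}).
\end{enumerate}
If $M=V$ and these conditions hold, then the embedding is simple, and the antiflips start from a smooth family with central fiber the minimal resolution.
\end{theorem}

Simplicity is thus a conclusion and no longer a hypothesis. Plainly simple embeddings satisfy (a), but they do not even account for all the pairs $(p,q)$ that occur (Example~\ref{ex:33}).

Condition (b) leads to a complete list. We state it here for $V$. Put $x_i=\sum_{j\le i}(b_j-2)$ for $0\le i\le r$. Let $Q_\Gamma$ be the quiver with vertices $0,\dots,r$ and with $x_j-x_i$ arrows from $i$ to $j$ for $i<j$. For a representation $R$ with dimension vector $(d_i)$, put $p(R)=\sum d_i$ and $x(R)=\sum x_id_i$.

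\begin{theorem}[Theorem~\ref{thm:list} for all Milnor fibers]\label{intro:list}
The union $B_{p_1,q_1}\sqcup\dots\sqcup B_{p_k,q_k}$ has an embedding in $V$ as in Theorem~\ref{intro:main} if and only if, after reordering, there is an exceptional sequence $(R_1,\dots,R_k)$ of representations of $Q_\Gamma$ with
\[
p(R_i)=p_i,\qquad x(R_i)\equiv\pm q_i \pmod{p_i}.
\]
In particular, the single balls are given by the real Schur roots of $Q_\Gamma$.
\end{theorem}

\begin{corollary}\label{intro:count}
There are at most $r+1$ disjoint symplectic $B_{p,q}$'s in $V$. For the following chains and their reverses, the balls with an embedding as in Theorem~\ref{intro:main} are exactly those listed:
\[
\begin{array}{c|c|c|c}
[2,\dots,2]&[3]&[2,3]&[2,2,3]\\ \hline
\text{none}&B_{2,1}&B_{2,1},\,B_{3,1}&B_{2,1},\,B_{3,1},\,B_{4,1},\,B_{5,2}
\end{array}
\]
For every other chain, infinitely many different $(r+1)$-tuples of $B_{p,q}$'s have such a disjoint embedding.
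\end{corollary}

This replaces the pairs of~\cite{PSU} by tuples of the largest possible size and removes the hypothesis $b_r\ge3$. It also answers the question in~\cite[Section~4]{PSU} of whether the chains $[2,\dots,2,3]$ contain further balls.

The answer to the third question is negative for every chain.

\begin{theorem}[Theorem~\ref{thm:exotic} for details]\label{intro:exotic}
For every $\Gamma$, infinitely many $B_{p,q}$'s have a simple embedding in $V$ which does not come from antiflips. For example, $B_{7,3},B_{41,17},B_{239,99},\dots$ embed simply in $V_{-2}$.
\end{theorem}

So ``plainly'' cannot be removed from either statement of the first theorem quoted above. We note that our classification is up to diffeomorphism and lets the symplectic form vary. We do not determine which forms admit a given ball, and we do not classify the non-symplectic embeddings.

The main new step is (a)$\Rightarrow$(b). We cap off the rational blow-up as in Lisca~\cite{Li}, and show that the result can be blown down to $\mathbb{P}^2$ so that the cap and the Wahl chains stay linear at every stage. The non-toric blow-ups are then traded for extra Wahl singularities by the slides of Urz\'ua--Z\'u\~niga~\cite{UZ}, which Z\'u\~niga~\cite{Zu} uses for a similar purpose. The existence half of Theorem~\ref{intro:list} is essentially the braid action of~\cite{TU} combined with a theorem of Crawley-Boevey~\cite{CB}; what is new is that nothing else occurs. The link between exceptional sequences and toric surfaces with Wahl singularities also appears in Perling~\cite{Pe}. Theorem~\ref{intro:exotic} uses the horizontal decompositions of Lisca--Parma~\cite{LP}, and extends the Fibonacci embeddings in $\CPbar$ of Owens~\cite{Ow}.

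The paper is organized as follows. Section~\ref{sec:prelim} collects facts on fillings and encodes toric partial resolutions by words. Theorem~\ref{intro:main} is proved in Section~\ref{sec:MMP}. Theorem~\ref{intro:list} and Corollary~\ref{intro:count} are proved in Section~\ref{sec:quiver}, and Theorem~\ref{intro:exotic} in Section~\ref{sec:exotic}.

\section{Preliminaries}\label{sec:prelim}

Diffeomorphisms and embeddings of $4$-manifolds preserve orientations. Recall that $B_{p,q}\cong B_{p,p-q}$. A filling is \emph{minimal} if it has no homology class of square $-1$.

\subsection{Partial resolutions and fillings}

By a \emph{partial resolution} we always mean a proper birational morphism $X\to Y$ such that $X$ is normal and has only Wahl singularities. Let $M(X)$ be a regular neighborhood of the fiber over $P$, with the cone at each singular point replaced by the corresponding $B_{p,q}$. The surface $X$ has $\mathbb{Q}$-Gorenstein smoothings $\mathcal X\to\mathbb D$ over a disk. Their general fiber is $M(X)$, and they blow down to deformations $\mathcal Y\to\mathbb D$ of $Y$. If $K_X$ is nef over $Y$, then $X$ is an \emph{M-resolution}. M-resolutions are toric and correspond bijectively to the components of the deformation space of $P$; see Koll\'ar--Shepherd-Barron~\cite{KSB} and Behnke--Christophersen~\cite{BC}.

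\begin{theorem}[Lisca~\cite{Li}, N\'emethi--Popescu-Pampu~\cite{NPP}]\label{thm:fillings}
Up to diffeomorphism, the minimal fillings are the Milnor fibers $M(X^+)$ of the M-resolutions $X^+$, and every filling is a blow-up of one of them. The manifold $M(X^+)$ determines $X^+$, up to the symmetry of $Y$ reversing $\Gamma$ when there is one. Moreover $b_2(M(X^+))\le r$, with equality only for the minimal resolution.
\end{theorem}

\begin{definition}\label{def:antiflips}
A disjoint union $\B\subset M$ of $B_{p,q}$'s \emph{comes from antiflips} if there are a partial resolution $X$, a $\mathbb{Q}$-Gorenstein smoothing $\mathcal X_1$ of $X$, and flips
\[
\mathcal X_1\dashrightarrow\mathcal X_2\dashrightarrow\dots\dashrightarrow\mathcal X_n
\]
over $\mathcal Y$, with the following properties. The central fiber of $\mathcal X_n$ is an M-resolution, and some diffeomorphism $M\to M(X)$ carries $\B$ onto the Milnor fibers of some of the singular points of $X$.
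\end{definition}

The situation of~\cite{PSU} is the case where $M=V$ and $X$ has one singular point.

\subsection{Rational blow-up and blow-down}\label{sub:surgery}

By Bonahon~\cite{Bo}, an orientation-preserving self-diffeomorphism of $\partial B_{p,q}$ or of $\partial V_{-n}$ is isotopic to the identity or to complex conjugation. Hence it extends over $B_{p,q}$ and $C_{p,q}$, respectively over $V_{-n}$. In particular, a pair $(M,\B)$ and its rational blow-up $(W,C)$, where $C$ is the union of the Wahl chains, determine each other up to diffeomorphism.

Both operations can be done symplectically; see Symington~\cite{Sy} and Khodorovskiy~\cite{Kh13}. Indeed, one removes a domain with convex boundary, attaches a piece of the symplectization, and glues in a rescaled copy of the other filling. So if $M$ is a filling and $\B$ is symplectic, then $W$ is a filling and $C$ consists of symplectic spheres with positive transverse intersections.

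\begin{lemma}\label{lem:blowdown}
Let $U$ be a regular neighborhood of the exceptional divisor of a resolution of a cyclic quotient singularity or of a smooth point. Let $U^\flat$ be its rational blow-down along a disjoint union $C$ of Wahl chains of exceptional curves.
\begin{enumerate}[\rm(1)]
\item $U^\flat$ is a strong filling of the link, in which the new balls are symplectic.
\item If $U^\flat$ is minimal and the point is smooth or of type $A_n$, then $C$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $U$ is a strong filling of the link in which the exceptional curves are symplectic (Gay--Stipsicz~\cite{GS}, Park--Stipsicz~\cite{PS}). This gives (1). In case (2) a minimal filling has $c_1=0$, by McDuff~\cite{Mc} and Ohta--Ono~\cite{OO}. But on the boundary of a symplectic $B_{p,q}$, the class $-c_1$ restricts to the canonical class of the Wahl singularity, which has order $p\ge2$.
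\end{proof}

\subsection{Words}

Put $\lambda=(1,0)\in\mathbb Z^2$. For a primitive vector $w=(x,p)$, let
\[
\tau_w(u)=u+\det(u,w)\,w .
\]
We identify $w$ with $-w$, normalize so that $p=\det(\lambda,w)\ge0$, and call $p$ the \emph{index} of $w$. If $p\ge1$, then $\tau_w\lambda=(1+xp,p^2)$. So the cone $\langle\lambda,\tau_w\lambda\rangle$ is smooth if $p=1$, and otherwise defines the Wahl singularity with Milnor fiber $B_{p,q}$, $q\equiv-x\pmod p$. Up to $SL_2(\mathbb Z)$, every smooth or Wahl cone has this form.

Let $X$ be a toric partial resolution, with primitive ray generators $u_0=\lambda,u_1,\dots,u_{k+1}$ in counterclockwise order. There are unique vectors $w_i=(x_i,p_i)$ of positive index with
\begin{equation}\label{eq:rays}
u_{i+1}=\tau_{w_0}\cdots\tau_{w_i}\lambda\qquad(0\le i\le k).
\end{equation}
We call $\w(X)=(w_0,\dots,w_k)$ the \emph{word} of $X$. The $i$-th fixed point of $X$ has the type described by $w_i$. Let $\Gamma_i$ be the compact curve of $u_i$, and put $\delta_i=\det(w_{i-1},w_i)$. From~\eqref{eq:rays} and the toric intersection formulas,
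\begin{equation}\label{eq:K}
\begin{gathered}
0<\det(u_{i-1},u_{i+1})=p_{i-1}^2+p_i^2-\delta_ip_{i-1}p_i,\\
K_X\cdot\Gamma_i=-\frac{\delta_i}{p_{i-1}p_i}=\frac{x_i}{p_i}-\frac{x_{i-1}}{p_{i-1}}.
\end{gathered}
\end{equation}
In suitable coordinates the minimal resolution thus has $w_i=\bigl(\sum_{j\le i}(b_j-2),\,1\bigr)$.

A \emph{signed word} is a sequence $\w=(w_0^{\epsilon_0},\dots,w_k^{\epsilon_k})$ of primitive vectors $w_i=(x_i,p_i)$ with signs $\epsilon_i=\pm1$. Omitted signs are positive. It defines a handlebody $N(\w)$, horizontal in the sense of Lisca--Parma~\cite{LP}, as follows. Let $H\subset S^3$ be the solid torus complementary to a dotted unknot. Let $(x,p)$ denote the curve on $\partial H$ that runs $p$ times along $H$ and $-x$ times around it. Place $w_0,\dots,w_k$ on nested tori parallel to $\partial H$, from the outside inwards. Attach a $2$-handle $h_i$ along $w_i$, with framing $-\epsilon_i$ relative to the torus. The linking matrix is
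\begin{equation}\label{eq:lk}
h_i\cdot h_i=-x_ip_i-\epsilon_i,\qquad h_i\cdot h_j=-x_ip_j\quad(i<j).
\end{equation}
Then $N(w^+)$ is the usual diagram of $B_{p,q}$ if $w$ has index $p\ge2$, and $N(w^\pm)=B^4$ if $p=1$. A letter $\lambda^+$ gives a sphere of square $-1$.

The \emph{Hurwitz moves} replace two consecutive letters by
\begin{equation}\label{eq:hurwitz}
(w^\epsilon,v^{\eta})\mapsto\bigl((\tau_w^{\epsilon}v)^{\eta},w^\epsilon\bigr)
\quad\text{or}\quad
(w^\epsilon,v^{\eta})\mapsto\bigl(v^{\eta},(\tau_v^{-\eta}w)^\epsilon\bigr).
\end{equation}
They preserve the product $\tau_w^\epsilon\tau_v^\eta$. Each move slides the handle of the altered letter over the other handle, so it preserves $N(\w)$; see~\cite{LP}.

\begin{lemma}\label{lem:words}
\leavevmode
\begin{enumerate}[\rm(1)]
\item If $X$ is a toric partial resolution, then $N(\w(X))\cong M(X)$.
\item Suppose that the last letter of a signed word is $w^+$, of index at least $2$. Replacing it by the word of the minimal resolution of $\langle\lambda,\tau_w\lambda\rangle$ is the rational blow-up of $N(w^+)$.
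\item If all $p_i=1$, then $N(\w)$ is a linear plumbing of spheres in the classes $c_i=h_i-h_{i-1}$, with
\[
c_i^2=-(x_i-x_{i-1}+\epsilon_{i-1}+\epsilon_i),\qquad c_i\cdot c_{i+1}=\epsilon_i.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
View $S^1\times B^3$ as $H\times[0,1]$ and attach the handles one at a time to the top. After $h_0,\dots,h_{i-1}$, the top is a solid torus with meridian $\tau_{w_0}^{\epsilon_0}\cdots\tau_{w_{i-1}}^{\epsilon_{i-1}}\lambda$. So $N(\w)$ is a stack of the pieces $N(w_i^{\epsilon_i})$, each bounded by two consecutive solid tori.

Now cut the moment polygon of $X$ along segments transverse to its compact edges. This writes $X$ as a stack of cones over lens spaces, glued along solid tori with meridians $u_i$. By~\eqref{eq:rays} these are the same solid tori. Since the way the balls are glued in does not matter (Section~\ref{sub:surgery}), we obtain (1). Part (2) follows by applying (1) to the last piece.

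In (3) every piece is a $4$-ball, and the cores of its two solid tori form a Hopf link. The disks that they bound assemble into the spheres of a linear plumbing. The intersection numbers follow from~\eqref{eq:lk}.
\end{proof}

\section{Symplectic embeddings and MMP}\label{sec:MMP}

In this section $M$ is a minimal filling and $\B\subset M$ is a disjoint union of symplectic balls. Let $(W,C)$ be the symplectic rational blow-up along all of them. Write $m/(m-b)=[a_1,\dots,a_e]$. By Lisca~\cite[Section~3]{Li}, $W$ is the complement of a regular neighborhood of a chain of symplectic spheres
\[
D=L\cup A_1\cup\dots\cup A_e,\qquad (L^2,A_1^2,\dots,A_e^2)=(1,1-a_1,-a_2,\dots,-a_e),
\]
in a closed symplectic manifold $Z$. We put $\Sigma=D\sqcup C$.

We will use the following fact. The diffeomorphism type of the blow-up of a normal crossing configuration depends only on the stratum containing the center, that is, on the node, on the component, or on the complement. This holds because any two oriented charts adapted to the configuration and centered in the same stratum are isotopic.

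\subsection{A complex model}

The next statement is proved by the method of Lisca~\cite{Li}.

\begin{proposition}\label{prop:model}
Let $(Z,\omega)$ be a closed symplectic $4$-manifold, and let $\Sigma$ be a union of embedded symplectic spheres with only positive transverse double points. Suppose that a component $L$ has $L^2=1$ and meets the rest of $\Sigma$ in exactly one point, lying on the component $A_1$.
\begin{enumerate}[\rm(1)]
\item If $e\in H_2(Z)$ satisfies $e^2=-1$ and $e\cdot L=0$, then $|e\cdot S|\le1$ for every component $S$ of $\Sigma$.
\item Up to diffeomorphism, $(Z,\Sigma)$ is obtained from $\mathbb P^2$ with two lines $L\cup A_1$ by repeating the following step. Blow up a point off $L$ which is a node of the configuration, a general point of a component, or a general point of the surface. Then take the proper transform of the configuration, with or without the exceptional curve.
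\end{enumerate}
\end{proposition}

\begin{proof}
By McDuff~\cite{Mc}, $Z$ is a symplectic blow-up of $\mathbb{CP}^2$ in which $L$ is a line. Let $e_0=[L]$, and let $e_1,\dots,e_\nu$ be the exceptional classes. All of them have positive area.

Let $S=\sum_{j\ge1}\alpha_je_j$ be a component disjoint from $L$. Adjunction gives $\sum\alpha_j(\alpha_j+1)=2$. So one coefficient is $1$ or $-2$, and the others are $0$ or $-1$. The value $-2$ would give negative area. For $A_1=e_0+\sum\alpha_je_j$, adjunction gives $\sum\alpha_j(\alpha_j+1)=0$. Hence every component $S\ne L$ has class
\[
S=e_i-\sum_{j\in I}e_j,\qquad i\notin I,\qquad \omega(e_j)<\omega(e_i)\ \text{ for } j\in I,
\]
with $i=0$ only for $A_1$. This proves (1), since $e=\pm e_j$ for some $j\geq1$.

We prove (2) by induction on $\nu$. If $\nu=0$, then $\Sigma$ is a pair of symplectic lines, which is isotopic to a pair of complex lines by Gromov~\cite{Gr}.

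Let $\nu>0$, and choose a tame almost complex structure for which $\Sigma$ is holomorphic. The class $e_1$ is represented by a possibly reducible holomorphic curve. By positivity of intersections, all its components are orthogonal to $L$, so they have negative square. One of them has $c_1>0$, and by adjunction its image is an embedded $(-1)$-sphere $E$. Renumber so that $[E]=e_\nu$. A component $S\ne E$ meets $E$ if and only if $\nu\in I$, and it then does so once, transversely.

Suppose that two components $S,S'$, with data $(i,I)$ and $(i',I')$, both meet $E$. We have
\[
0\le S\cdot S'=[i'\in I]+[i\in I']-|I\cap I'|-[i=i'],
\]
where a bracket is $1$ if the condition holds and $0$ otherwise. The first two conditions cannot both hold, by the area inequalities. As $\nu\in I\cap I'$, exactly one of them holds, $I\cap I'=\{\nu\}$, and $S\cap S'=\varnothing$.

If a third component $S''$ met $E$, we could order the three so that $\omega(e_i)>\omega(e_{i'})>\omega(e_{i''})$. Then $i''\in I\cap I'=\{\nu\}$, contradicting $\nu\in I''$. So $E$ meets at most two other components, and these are disjoint.

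After a small isotopy making the intersections $\omega$-orthogonal, blow down $E$. The image of $\Sigma$ satisfies the hypotheses again. Now apply the induction hypothesis and the fact recalled above.
\end{proof}

From now on $(Z,\Sigma)$ denotes this complex model. Call the components of $\Sigma$ \emph{black}, and the other exceptional curves of $Z\to\mathbb P^2$ \emph{white}. No center of a blow-up lies on a white curve, so every white curve is a $(-1)$-curve.

\subsection{Blowing down through chains}

A \emph{stage} is a smooth surface $Z'$ through which $Z\to\mathbb P^2$ factors. Its curves inherit their colors. Let $\Sigma'$ be the union of the black curves in $Z'$. Let $\Phi'$ be the union of $A_1$ and the exceptional curves of $Z'\to\mathbb P^2$. It is a normal crossing divisor without cycles, and distinct exceptional $(-1)$-curves in it are disjoint.

The following lemma is where the minimality of $M$ enters.

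\begin{lemma}\label{lem:noAn}
At every stage, $\Phi'$ is connected, and no connected component of $\Sigma'$ is a chain of $(-2)$-curves.
\end{lemma}

\begin{proof}
Let $G$ be either a chain of $(-2)$-curves which is a connected component of $\Sigma'$, or a point of $\mathbb P^2$ outside $L\cup A_1$. Let $U\subset Z$ be the preimage of a small neighborhood of $G$. Then $U$ is disjoint from $D$, and each Wahl chain of $C$ either lies in $U$ or misses it.

The rational blow-down $U^\flat$ along the chains in $U$ embeds in $M$, so it is minimal. By Lemma~\ref{lem:blowdown}(2), $U$ contains no black curve. This is absurd in the first case. In the second case $U=U^\flat$ is minimal, so the point is not blown up.
\end{proof}

Thus $\Phi'$ is a tree, which we root at $A_1$.

\begin{lemma}\label{lem:branches}
Let $v$ be a curve of $\Phi'$, and consider the branches at $v$ which point away from the root. All but at most one of them can be contracted completely by successively blowing down their own $(-1)$-curves.
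\end{lemma}

\begin{proof}
Blow down inside these branches as long as possible, and suppose that two of them survive. Continue blowing down to $\mathbb P^2$. The survivors have no $(-1)$-curve, and they do not change until $v$ is contracted. So $v\ne A_1$, and $v$ is contracted while it meets the two survivors and the path to $A_1$. This creates a triple point, which is impossible.
\end{proof}

\begin{proposition}\label{prop:chains}
The morphism $Z\to\mathbb P^2$ factors into blow-ups such that at every stage $\Sigma'$ is a disjoint union of linear chains, and each blow-up has its center off $L$ and is of one of the following types:
\begin{enumerate}[\rm(I)]
\item at a node of $\Sigma'$, with exceptional curve black or white;
\item at a smooth point of $\Sigma'$ on an end curve of a chain, with exceptional curve black;
\item at a smooth point of $\Sigma'$, with exceptional curve white.
\end{enumerate}
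\end{proposition}

\begin{proof}
We blow down from $Z$, keeping two properties: $\Sigma'$ is a disjoint union of chains, and all white curves are $(-1)$-curves. An exceptional $(-1)$-curve $E$ then meets only black curves, and it meets one or two of them. Call $E$ \emph{good} if it is black, or white with one neighbor, or white with two neighbors which are both end curves of their chains. Contracting a good curve preserves the two properties and reverses a blow-up of type (I), (II) or (III). So it suffices to find a good curve whenever $Z'\ne\mathbb P^2$.

Suppose there is none. Then every exceptional $(-1)$-curve is white and has two neighbors, one of which has valence at least $3$ in the tree $\Phi'\cup L$. Choose a curve $v$ of valence at least $3$ as far from $L$ as possible. It has at least two branches pointing away from the root, and each is a linear chain attached to $v$ by an end. By Lemma~\ref{lem:branches}, one of them is completely contractible.

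A $(-1)$-curve in this branch is adjacent to a curve of valence at least $3$, so it is the first curve of the branch. It also has a second neighbor. The branch is therefore $[1,c_1,\dots,c_n]$ with $n\ge1$ and all $c_i\ge2$, and contractibility forces all $c_i=2$. The first curve is white and the others are black. So the others form a connected component of $\Sigma'$, contradicting Lemma~\ref{lem:noAn}.
\end{proof}

\subsection{A toric model}

Let $T$ be a complete toric surface with only Wahl singularities. Let $\Sigma_T$ be a union of some, but not all, of its boundary curves, contained in the smooth locus. Let $T^{\mathrm{sm}}$ be the result of replacing the singular points by their Milnor fibers. We call $(T,\Sigma_T)$ a \emph{toric model} of the pair $(T^{\mathrm{sm}},\Sigma_T)$, and of any diffeomorphic pair. The following lemma is a form of the slide of Urz\'ua--Z\'u\~niga~\cite{UZ}.

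\begin{lemma}\label{lem:slide}
Let $S$ be a curve of $\Sigma_T$, and let $G$ be the part of its chain on one side of $S$. Suppose that $G$ is empty or negative definite. Then the blow-up of $T^{\mathrm{sm}}$ at a general point of $S$, with the proper transform of $\Sigma_T$, has a toric model.
\end{lemma}

\begin{proof}
Contract $G$ torically to get $\overline T$. The fixed point of $S$ on that side has a chart $\mathbb C^2_{\xi,\eta}/\mu_n$, with weights $(1,a)$, $\gcd(a,n)=1$, $n\ge1$, in which $S=\{\eta=0\}$. Modify $\overline T\times\mathbb D_t$ by blowing up the invariant ideal $(\eta,\xi^n-t)$ in $\mathbb C^2\times\mathbb D$ and taking the quotient by $\mu_n$. For $t\ne0$ this is the ordinary blow-up of $\overline T$ at a general point of $S$. For $t=0$ the ideal is monomial, so the central fiber is toric. There are two charts.

In the first chart $\eta=(\xi^n-t)\zeta$, and the family is the product $(\mathbb C^2_{\xi,\zeta}/\mu_n)\times\mathbb D$. The weights are $(1,a)$, and the proper transform of $S$ is $\{\zeta=0\}$. In every fiber, apply to this chart the toric modification which extracts $G$. For $t\ne0$ this restores the original $G$, because $\zeta/\eta$ is a unit near the origin.

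In the second chart $\xi^n-t=\eta\zeta'$, and the family is
\[
\mathbb C^3_{\xi,\eta,\zeta'}\big/\tfrac1n(1,a,-a)\longrightarrow\mathbb D,\qquad t=\xi^n-\eta\zeta'.
\]
This is the $\mathbb{Q}$-Gorenstein smoothing of a Wahl singularity of index $n$, or a smooth family if $n=1$. Its origin does not lie on the transform of $\Sigma_T$.

We have obtained a family with general fiber the blow-up of $T$, and with central fiber a toric surface $T'$ having at most one more Wahl singularity. The other singular points are constant in the family, and the transforms of $\Sigma_T$ form a normal crossing family in the smooth locus. By Ehresmann's theorem, $T'$ is the required toric model.
\end{proof}

\begin{proposition}\label{prop:toric}
There are a toric partial resolution $X\to Y$ and a diffeomorphism $M\to M(X)$ which carries $\B$ onto the Milnor fibers of some of the singular points of $X$.
\end{proposition}

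\begin{proof}
We show that every stage $(Z',\Sigma')$ in Proposition~\ref{prop:chains} has a toric model. This is clear for $(\mathbb P^2,L\cup A_1)$. A blow-up of type (I) is toric. For type (II), the end curve meets a boundary curve outside $\Sigma_T$. We blow up this intersection point, which is a smooth point of both $T$ and $\Sigma_T$. For type (III), with center on $S$, take a side $G$ of $S$ which does not contain $L$. Its curves are exceptional over $\mathbb P^2$, so it is negative definite or empty, and Lemma~\ref{lem:slide} applies.

Let $T$ be the resulting toric model of $(Z,D\sqcup C)$. Remove $D$ from $T$ and contract the Wahl chains $C$, to get a toric surface $X$. Since $T$ is smooth along $D$, the self-intersection numbers of $D$ determine, up to $GL_2(\mathbb Z)$, the rays of $D$ and of its two neighbors. So these rays are the same as in the standard toric compactification of the minimal resolution by $D$; see~\cite[Section~3]{PSU}. There the complementary sector is the cone of $Y$. Hence $X$ is a toric partial resolution of $Y$.

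The manifold $W$ is the complement of a regular neighborhood of $D$ in $T^{\mathrm{sm}}$. Rationally blowing down $C$ gives the assertion.
\end{proof}

\subsection{Simplicity and antiflips}

\begin{proposition}\label{prop:simple}
If $M\cong V$, then $W\cong V\sharp\ell\CPbar$, where $\ell$ is the number of spheres in $C$.
\end{proposition}

\begin{proof}
Successively contract exceptional $(-1)$-curves disjoint from $D$, as long as possible. This gives a stage $Z^0$, after $t$ contractions say, and $W=W^0\sharp t\CPbar$.

We claim that $W^0$ has no class of square $-1$. Such a class is orthogonal to $L$, so up to sign it is the total transform $e$ of an exceptional curve of $Z^0\to\mathbb P^2$. Suppose that the support of $e$ meets $D$. Since $D$ is connected and $A_1$ is not in the support, some component of $D$ meets the support without lying in it. Its intersection number with $e$ is then positive, a contradiction. So the support misses $D$. But it contains a $(-1)$-curve, contrary to the choice of $Z^0$.

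Next we show that $t\le\ell$. Consider the union of the exceptional curves of $Z^0$ disjoint from $D$ and of the points blown up by $Z\to Z^0$. Let $G_j$ be its connected components. A curve of valence at least $3$ in $G_j$ would have two branches pointing away from the root. These are disjoint from $D$, and by Lemma~\ref{lem:branches} one of them would contain a $(-1)$-curve. So $G_j$ is a point, or a linear chain of $r_j$ curves of self-intersection at most $-2$. Put $r_j=0$ for a point.

The preimage $U_j$ in $Z$ of a neighborhood of $G_j$ is its blow-up $t_j$ times, and contains Wahl chains of total length $\ell_j$. Here $\sum t_j=t$ and $\sum\ell_j=\ell$. The rational blow-down $U_j^\flat\subset M$ is a minimal filling by Lemma~\ref{lem:blowdown}. Theorem~\ref{thm:fillings}, or Lemma~\ref{lem:blowdown}(2) if $G_j$ is a point, gives
\[
r_j+t_j-\ell_j=b_2(U_j^\flat)\le r_j.
\]
Summing, we get $t\le\ell$.

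By Theorem~\ref{thm:fillings}, $W\cong M'\sharp t'\CPbar$ with $M'$ a minimal filling. Counting the classes of square $-1$ in the negative definite lattice of $W$ shows that $t'=t$. Therefore $b_2(M')=r+\ell-t\ge r$. Hence $M'\cong V$ and $t=\ell$.
\end{proof}

\begin{theorem}\label{thm:main}
For a disjoint union $\B$ of $B_{p,q}$'s in a Milnor fiber $M$ of $P$, conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{intro:main} are equivalent. If they hold and $M\cong V$, then the rational blow-up along any subcollection of $\B$ is a blow-up of $V$, and the central fiber of $\mathcal X_n$ in Definition~\ref{def:antiflips} is the minimal resolution.
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is Proposition~\ref{prop:toric}. The implication (c)$\Rightarrow$(a) is Lemma~\ref{lem:blowdown}(1), applied to the minimal resolution of $X$.

For (b)$\Rightarrow$(c) we argue as in~\cite[Section~3]{PSU}. Take a $\mathbb{Q}$-Gorenstein smoothing of $X$ and run the MMP over $\mathcal Y$. By Hacking--Tevelev--Urz\'ua~\cite[Section~5]{HTU} and Urz\'ua~\cite[Section~2]{Ur}, each step is a flip or a divisorial contraction, and produces again a $\mathbb{Q}$-Gorenstein smoothing of a surface with only Wahl singularities. The process ends when the canonical class is nef over $Y$, that is, at an M-resolution. A divisorial step would contract a $(-1)$-curve in the general fiber, which is impossible since $M$ is minimal. So all steps are flips.

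If $M\cong V$, the final M-resolution has Milnor number $r$, so it is the minimal resolution by Theorem~\ref{thm:fillings}. The assertion on rational blow-ups is Proposition~\ref{prop:simple}, applied to the subcollection.
\end{proof}

\section{Rational homology balls via quivers}\label{sec:quiver}

We first describe all toric partial resolutions with a given Milnor fiber. Hurwitz moves are the combinatorial form of the antiflips in Tevelev--Urz\'ua~\cite{TU}, and the descent below is that of the Mori sequences in~\cite{HTU}.

\begin{lemma}\label{lem:descent}
Let $X$ be a toric partial resolution.
\begin{enumerate}[\rm(1)]
\item A Hurwitz move on $\w(X)$ which creates no letter of index $0$ gives the word of a toric partial resolution $X'$ with $M(X')\cong M(X)$.
\item If $M(X)$ is minimal, then finitely many such moves turn $\w(X)$ into the word of an M-resolution.
\end{enumerate}
\end{lemma}

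\begin{proof}
(1) A move on $(w_{i-1},w_i)$ changes only the vector $u_i$ in~\eqref{eq:rays}, say to $u_i'$. The numbers $\det(u_{i-1},u_i')$ and $\det(u_i',u_{i+1})$ are the squares of the two new indices, so they are positive. Hence $u_i'$ lies inside the cone $\langle u_{i-1},u_{i+1}\rangle$, and we get a toric partial resolution $X'$. Lemma~\ref{lem:words}(1) gives the diffeomorphism.

(2) If $K_X$ is not nef, then by~\eqref{eq:K} two consecutive letters $w,w'$, of indices $p,p'$, have $\delta=\det(w,w')>0$. The two moves replace $w'$ by $w'-\delta w$, or $w$ by $w-\delta w'$. Use the one which replaces a letter of the larger index; say $p\le p'$, the other case being symmetric. By~\eqref{eq:K},
\[
p'(p'-\delta p)>-p^2\ge-p'^2.
\]
So the new index $|p'-\delta p|$ is smaller than $p'$. It is not $0$, since a letter $\lambda$ would give a $(-1)$-sphere in $M(X)$. The sum of the indices decreases, so the process ends at a surface with nef canonical class.
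\end{proof}

Let $M$ be a Milnor fiber of $P$, and let $X^+$ be an M-resolution with $M(X^+)\cong M$. Write
\[
\w(X^+)=(w_0,\dots,w_\mu),\qquad w_i=(x_i,n_i),\qquad \mu=b_2(M).
\]
By~\eqref{eq:K} the slopes $x_i/n_i$ are non-decreasing. Let $Q$ be the quiver with vertices $0,\dots,\mu$ and with
\[
x_jn_i-x_in_j=-\det(w_i,w_j)\ \ge\ 0
\]
arrows from $i$ to $j$ for $i<j$. Up to reversing the arrows, it is the $\operatorname{Ext}^1$-quiver of the exceptional collection attached to $X^+$ in~\cite{TU}; we will not need this. For a representation $R$ with $\dimv R=(d_i)$, put
\[
\phi(R)=\bigl(x(R),p(R)\bigr)=\sum d_iw_i .
\]
For $M=V$ this is the notation of the introduction.

A complex representation $R$ is \emph{exceptional} if $\operatorname{End}R=\mathbb C$ and $\operatorname{Ext}^1(R,R)=0$. The dimension vectors of exceptional representations are the \emph{real Schur roots}, and each determines its representation. A sequence $(R_1,\dots,R_k)$ of exceptional representations is \emph{exceptional} if $\operatorname{Hom}(R_j,R_i)=\operatorname{Ext}^1(R_j,R_i)=0$ for $j>i$. Its length is at most $\mu+1$, and it is \emph{complete} if equality holds. Let $\chi=\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$ be the Euler form.

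\begin{theorem}[Crawley-Boevey~\cite{CB}]\label{thm:CB}
Every exceptional sequence is a subsequence of a complete one. In a complete exceptional sequence, a consecutive pair $(R,R')$ can be mutated to $(R'',R)$ or to $(R',R''')$, where
\[
\dimv R''=\pm\bigl(\dimv R'-\chi(R,R')\dimv R\bigr),\quad
\dimv R'''=\pm\bigl(\dimv R-\chi(R,R')\dimv R'\bigr).
\]
Any two complete exceptional sequences are connected by such mutations.
\end{theorem}

\begin{theorem}\label{thm:list}
The union $B_{p_1,q_1}\sqcup\dots\sqcup B_{p_k,q_k}$ has an embedding in $M$ satisfying the conditions of Theorem~\ref{intro:main} if and only if, after reordering, there is an exceptional sequence $(R_1,\dots,R_k)$ of representations of $Q$ with $p(R_i)=p_i$ and $x(R_i)\equiv\pm q_i\pmod{p_i}$. In particular $k\le b_2(M)+1$.
\end{theorem}

\begin{proof}
The simple representations $(S_0,\dots,S_\mu)$ form a complete exceptional sequence, and $\phi(S_i)=w_i$. For any representations $R,R'$ we have
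\[
\chi(R,R')-\chi(R',R)=\det\bigl(\phi(R),\phi(R')\bigr),
\]
because both sides are bilinear in the dimension vectors and agree on the $S_i$. So $\chi(R,R')=\det(\phi(R),\phi(R'))$ for an exceptional pair. Comparing Theorem~\ref{thm:CB} with~\eqref{eq:hurwitz}, we see that $\phi$ turns the two mutations into the two Hurwitz moves. The signs agree with our normalization, since $p(R)>0$ for every nonzero $R$. Therefore the Hurwitz orbit of $\w(X^+)$ is exactly the set of images under $\phi$ of complete exceptional sequences, and no word in it has a letter of index $0$.

Suppose that $(R_1,\dots,R_k)$ is given, and complete it. By Lemma~\ref{lem:descent}(1), the image of the complete sequence is the word of a toric partial resolution $X$ with $M(X)\cong M$. The letters $\phi(R_i)$ give distinct singular points of $X$ with Milnor fibers $B_{p_i,q_i}$. So condition (b) holds.

Conversely, let $X$ be as in condition (b). By Lemma~\ref{lem:descent}(2), $\w(X)$ lies in the Hurwitz orbit of the word of an M-resolution with Milnor fiber $M$. By Theorem~\ref{thm:fillings}, this M-resolution is $X^+$ or its reverse. After reflecting the fan of $X$ if necessary, we may assume that it is $X^+$, in the same coordinates. Then $\w(X)$ is the image of a complete exceptional sequence, and the balls correspond to a subsequence.
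\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:count}]
The bound is part of Theorem~\ref{thm:list}. If all $b_i=2$, then $Q_\Gamma$ has no arrows. Its exceptional representations are then simple and have $p=1$, so there are no balls. Otherwise $Q_\Gamma$ is connected.

If some $b_i\ge4$, or if two entries are at least $3$, then there is a multiple arrow from $0$ to $r$. If $b_j=3$ and all other entries are $2$, the underlying graph is the complete bipartite graph $K_{j,r+1-j}$. Hence $Q_\Gamma$ is a Dynkin quiver exactly for $[3]$, $[2,3]$, $[2,2,3]$ and their reverses. The types are $A_2$, $A_3$ and $D_4$.

In these cases the real Schur roots are the positive roots, by Gabriel's theorem~\cite[Chapter~VII]{ASS}. We have $x(R)=d_r$. The non-simple roots give $(p,x)=(j,1)$ for $2\le j\le r+1$, together with $(5,2)$ from the highest root of $D_4$. This is the table.

In the remaining cases $Q_\Gamma$ is connected and not Dynkin. The indecomposable projective representations, suitably ordered, form a complete exceptional sequence. Applying powers of the inverse Auslander--Reiten translation gives complete exceptional sequences of pairwise non-isomorphic preprojective representations~\cite[Chapter~VIII]{ASS}. As these are determined by their dimension vectors, the total dimensions of all $r+1$ members tend to infinity. Theorem~\ref{thm:list} now applies.
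\end{proof}

\begin{example}
For $V_{-n}$ the quiver has two vertices and $n-2$ arrows. Its exceptional pairs are the terms of the Mori sequence used in~\cite[Section~4]{PSU}, which is therefore the complete list. For $n=4$ the roots $(k+1,k)$ and $(k,k+1)$ give exactly Khodorovskiy's balls $B_{2k+1,1}$. For $M=B_{p,q}$ the quiver has a single vertex, and we recover the theorem of~\cite{ABH} quoted in the introduction.
\end{example}

\begin{example}\label{ex:33}
Let $\Gamma=[3,3]$, so that $(x_0,x_1,x_2)=(0,1,2)$. The real Schur root $(2,0,1)$ gives a symplectic $B_{3,1}\subset V$. However, $B_{3,1}$ has no plainly simple embedding in $V$. Indeed, its Wahl chain $[5,2]$ would have to appear after exactly two blow-ups. The $(-2)$-sphere must be the first exceptional sphere, blown up once. The $(-5)$-sphere must come from a sphere of $\Gamma$ passing through both centers. These two spheres are then disjoint. Thus the extra singular points allowed in Definition~\ref{def:antiflips} are necessary.
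\end{example}

\section{Simple embeddings which do not come from antiflips}\label{sec:exotic}

A $4$-ball is described both by a positive and by a negative letter of index $1$. Using a negative letter produces embeddings which the MMP does not see. For $n\ge2$, define $z_k=(x_k,p_k)$ by
\[
z_{-1}=(n,1),\qquad z_0=(0,1),\qquad z_{k+1}=nz_k+z_{k-1}.
\]
For $n=1$ the same recursion gives the Fibonacci numbers of Owens~\cite[Theorem~5]{Ow}; compare Lisca--Parma~\cite{LP}.

\begin{theorem}\label{thm:exotic}
Let $n$ be any entry of $\Gamma$, let $k\ge2$ be even, and let $q_k\equiv-x_k\pmod{p_k}$. Then $B_{p_k,q_k}$ has a simple embedding in $V$ which is not symplectic for any form making $V$ a filling. In particular it does not come from antiflips, and it is not plainly simple.
\end{theorem}

\begin{proof}
By induction, for even $k\geq0$ we have
\begin{equation}\label{eq:pell}
\det(z_{k\pm1},z_k)=n,\qquad p_{k+1}p_{k-1}-p_k^2=n.
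\end{equation}

\emph{Step 1: the embedding.} Lemma~\ref{lem:words}(3) gives $N(z_0^+,z_{-1}^-)=V_{-n}$. By~\eqref{eq:pell}, for even $k$ the first move in~\eqref{eq:hurwitz} acts by
\[
(z_k^+,z_{k-1}^-)\mapsto(z_{k+1}^-,z_k^+)\mapsto(z_{k+2}^+,z_{k+1}^-).
\]
Hence
\[
B_{p_k,q_k}=N(z_k^+)\subset N(z_{k+1}^-,z_k^+)\cong V_{-n}\subset V.
\]
Let $u_0=\lambda,u_1,\dots,u_{s+1}=\lambda+p_kz_k$ be the rays of the minimal resolution of the cone $\sigma=\langle\lambda,\tau_{z_k}\lambda\rangle$. Let $(y_0,\dots,y_s)$ be its word, with handles $h_0,\dots,h_s$. By Lemma~\ref{lem:words}, the rational blow-up of $V_{-n}$ is
\[
W_n=N(z_{k+1}^-,y_0^+,\dots,y_s^+),
\]
and the spheres of the Wahl chain have classes $c_i=h_i-h_{i-1}$, $1\le i\le s$.

\emph{Step 2: a ray at height one.} Let $f(u)=\det(u,z_{k+1})$. Then $f(u_0)=p_{k+1}$ and $f(u_{s+1})=p_{k+1}-np_k=p_{k-1}$. Both numbers exceed $n$. So $\sigma\cap\{f=1\}$ is the segment from $u_0/p_{k+1}$ to $u_{s+1}/p_{k-1}$. By~\eqref{eq:pell} its lattice length is
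\[
\frac{p_k^2}{p_{k+1}p_{k-1}}=1-\frac{n}{p_{k+1}p_{k-1}}>1-\frac1{p_{k+1}}-\frac1{p_{k-1}}.
\]
If it lay strictly between two consecutive lattice points of the line $f=1$, its endpoints would be at distance at least $1/p_{k+1}$ and $1/p_{k-1}$ from them. This contradicts the inequality, so the segment contains a lattice point.

That point is a non-negative integral combination of two consecutive $u_i$, and $f(u_i)\ge1$ for all $i$. Hence $f(u_j)=1$ for some $j$ with $1\le j\le s$.

\emph{Step 3: simplicity.} Use the second move in~\eqref{eq:hurwitz} to carry the negative letter past $y_0,\dots,y_{j-1}$. The handles $h_i$ are not changed. The negative letter becomes $(\tau_{y_0}\cdots\tau_{y_{j-1}})^{-1}z_{k+1}$, whose index is $f(u_j)=1$ by~\eqref{eq:rays}. Call its handle $h^*$.

Now all letters have index $1$. By Lemma~\ref{lem:words}(3), $W_n$ is a linear plumbing of $s+1$ spheres, namely the $c_i$ with $i\ne j$ and
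\[
c'=h^*-h_{j-1},\qquad c''=h_j-h^*.
\]
These satisfy $c'+c''=c_j$ and $c'\cdot c''=-1$.

The manifold $W_n$ is negative definite, being a rational blow-up of $V_{-n}$. Blow down $(-1)$-spheres of the chain as long as possible. The result is a linear chain with all weights at most $-2$ and with oriented boundary $\partial V_{-n}$, so it is $[n]$. Thus $W_n\cong V_{-n}\sharp s\CPbar$. By Section~\ref{sub:surgery} we may take this diffeomorphism to be the identity on the boundary. So the rational blow-up $W$ of $V$ is $V\sharp s\CPbar$.

\emph{Step 4: the obstruction.} Since $s\ge1$, the plumbing in Step~3 contains a $(-1)$-sphere $e$. As $c_i^2\le-2$ for all $i$, it is $c'$ or $c''$. In either case
\[
e\cdot c_j=e^2+c'\cdot c''=-2.
\]
If the embedding were symplectic, we could cap off $W$ as in Section~\ref{sec:MMP}, and Proposition~\ref{prop:model}(1) would give $|e\cdot c_j|\le1$. So it is not symplectic. The last assertions follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:blowdown}(1).
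\end{proof}

\begin{example}
Take $n=2$. Then $z_2=(4,7)$, $z_4=(24,41)$ and $z_6=(140,239)$, which give the balls in Theorem~\ref{intro:exotic}. The Wahl chain of $B_{7,3}$ is $[3,2,6,2]$, and $f$ takes the values $17,7,4,1,2,3$ on its six rays. In Step~3 the $(-6)$-sphere splits into a $(-3)$-sphere and a $(-1)$-sphere. The rational blow-up of $V_{-2}$ is the plumbing $[3,2,3,1,2]$, which blows down to $[2]$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABH} N. Adaloglou, G. Bargall\'o i G\'omez, J. Hauber, \emph{The nearby Lagrangian conjecture for pinwheels}, arXiv:2605.22473.

\bibitem{ASS} I. Assem, D. Simson, A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, Cambridge University Press, 2006.

\bibitem{BC} K. Behnke, J. A. Christophersen, \emph{M-resolutions and deformations of quotient singularities}, Amer. J. Math. 116 (1994), 881--903.

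\bibitem{Bo} F. Bonahon, \emph{Diff\'eotopies des espaces lenticulaires}, Topology 22 (1983), 305--314.

\bibitem{CB} W. Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, in: Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14 (1993), 117--124.

\bibitem{ES} J. D. Evans, I. Smith, \emph{Markov numbers and Lagrangian cell complexes in the complex projective plane}, Geom. Topol. 22 (2018), 1143--1180.

\bibitem{EU} J. D. Evans, G. Urz\'ua, \emph{Antiflips, mutations, and unbounded symplectic embeddings of rational homology balls}, arXiv:1807.06073.

\bibitem{GS} D. Gay, A. I. Stipsicz, \emph{Symplectic surgeries and normal surface singularities}, Algebr. Geom. Topol. 9 (2009), 2203--2223.

\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{HTU} P. Hacking, J. Tevelev, G. Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. 26 (2017), 279--345.

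\bibitem{Kh13} T. Khodorovskiy, \emph{Symplectic rational blow-up}, arXiv:1303.2581.

\bibitem{Kh14} T. Khodorovskiy, \emph{Smooth embeddings of rational homology balls}, Topology Appl. 161 (2014), 386--396.

\bibitem{KSB} J. Koll\'ar, N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

\bibitem{Li} P. Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. 360 (2008), 765--799.

\bibitem{LP} P. Lisca, A. Parma, \emph{Horizontal decompositions, I}, arXiv:2205.00482.

\bibitem{Mc} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem{NPP} A. N\'emethi, P. Popescu-Pampu, \emph{On the Milnor fibres of cyclic quotient singularities}, Proc. Lond. Math. Soc. 101 (2010), 554--588.

\bibitem{OO} H. Ohta, K. Ono, \emph{Simple singularities and symplectic fillings}, J. Differential Geom. 69 (2005), 1--42.

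\bibitem{Ow} B. Owens, \emph{Equivariant embeddings of rational homology balls}, arXiv:1707.00928.

\bibitem{PPS} H. Park, J. Park, D. Shin, \emph{Smoothly embedded rational homology balls}, arXiv:1508.03724.

\bibitem{PSU} H. Park, D. Shin, G. Urz\'ua, \emph{Simple embeddings of rational homology balls and antiflips}, arXiv:1904.04927.

\bibitem{PS} H. Park, A. I. Stipsicz, \emph{Smoothings of singularities and symplectic surgery}, J. Symplectic Geom. 12 (2014), 585--597.

\bibitem{Pe} M. Perling, \emph{Combinatorial aspects of exceptional sequences on (rational) surfaces}, arXiv:1311.7349.

\bibitem{Sy} M. Symington, \emph{Generalized symplectic rational blowdowns}, Algebr. Geom. Topol. 1 (2001), 503--518.

\bibitem{TU} J. Tevelev, G. Urz\'ua, \emph{Categorical aspects of the Koll\'ar--Shepherd-Barron correspondence}, arXiv:2204.13225.

\bibitem{Ur} G. Urz\'ua, \emph{Identifying neighbors of stable surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 16 (2016), 1093--1122.

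\bibitem{UZ} G. Urz\'ua, J. P. Z\'u\~niga, \emph{Wahl singularities in degenerations of del Pezzo surfaces}, arXiv:2504.19929.

\bibitem{Zu} J. P. Z\'u\~niga, \emph{Orbifold degenerations of Hirzebruch surfaces}, arXiv:2608.27652.

\end{thebibliography}

\end{document}
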